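\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\SubE}{\mathsf{SubE}}
\newcommand{\Regret}{\mathsf{Regret}}
\newcommand{\ferm}{\widehat f_{\mathsf{erm}}}
\newcommand{\vferm}{\widehat{\bm f}_{\mathsf{erm}}}
\newcommand{\hR}{\widehat{\mathsf R}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vX}{\bm{X}}
\newcommand{\ve}{\bm{e}}
\newcommand{\indc}[1]{\mathbf{1}_{\{#1\}}}

\title{Empirical Bayes via ERM without Rademacher complexities:\\
a short proof for the Poisson model}
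\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jana, Polyanskiy, Teh and Wu proved that empirical risk minimization (ERM) over monotone functions attains the minimax regret for empirical Bayes estimation of Poisson means, for both bounded and subexponential priors. Their proof rests on offset Rademacher complexities. We give a short elementary proof of the full theorem, including its dependence on the scale of the prior. It consists of one quadratic inequality applied at each integer, a variance computation, and a telescoping sum. No symmetrization, supremum over a function class, or truncation of the prior is needed, and one bound covers both classes of priors. The same argument gives their bounds in multiple dimensions.
\end{abstract}

\tableofcontents

\section{Introduction}

In the Poisson empirical Bayes problem, a parameter $\theta$ is drawn from an unknown prior $\pi$ on $\RR_+$ and is to be estimated from $X\sim\Poi(\theta)$. The law of $X$ and the posterior mean of $\theta$ are
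\[
p(x)=\int e^{-\theta}\frac{\theta^x}{x!}\,d\pi(\theta),
\qquad
f^*(x)=\EE[\theta\mid X=x]=(x+1)\frac{p(x+1)}{p(x)},\qquad x\in\ZZ_+ .
\]
In place of $\pi$, the statistician has an iid sample $X_1,\dots,X_n$ from $p$, independent of $(\theta,X)$. A rule $\widehat f$ built from this sample is judged by its \emph{regret}
\[
\Regret_\pi(\widehat f)=\EE[(\widehat f(X)-\theta)^2]-\EE[(f^*(X)-\theta)^2].
\]
Robbins \cite{Rob56} estimated $f^*$ by replacing $p$ with empirical frequencies. His rule need not be monotone, although $f^*$ always is. Jana, Polyanskiy, Teh and Wu \cite{JPTW23} proposed a monotone rule and used empirical process theory to show that its regret is of optimal order. This paper shows that a few direct computations with the sample counts suffice.

\subsection{Empirical Bayes via Empirical Risk Minimization}

The Poisson identity $\EE[\theta f(X)]=\EE[Xf(X-1)]$ shows that the risk of a fixed rule $f$ is $\EE[f(X)^2-2Xf(X-1)]$ plus a constant. The estimator of \cite{JPTW23} minimizes the sample version of this quantity over the class $\calF$ of nondecreasing functions on $\ZZ_+$:
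\begin{equation}\label{eq:erm}
\ferm\in\operatorname*{argmin}_{f\in\calF}\hR(f),
\qquad
\hR(f)=\sum_{i=1}^n\bigl[f(X_i)^2-2X_if(X_i-1)\bigr].
\end{equation}
Here $X_if(X_i-1)$ is read as $0$ when $X_i=0$. The objective depends only on the values of $f$ on $S=\ZZ_+\cap\bigcup_i\{X_i-1,X_i\}$. At a point outside $S$, the estimator takes its value at the nearest point of $S$ to the left, or $0$ if there is none.

\subsection{Regret optimality}

Write $\calP([0,h])$ for the priors supported on $[0,h]$, and $\SubE(s)$ for those with $\pi([u,\infty))\le 2e^{-u/s}$ for all $u>0$. The following is the main theorem of \cite{JPTW23}.

\begin{theorem}[Regret optimality of the ERM]\label{thm:main}
There is an absolute constant $C$ such that, for all $h,s>0$ and $n\ge2$,
\begin{align*}
\sup_{\pi\in\calP([0,h])}\Regret_\pi(\ferm)&\le\frac{C\max\{1,h\}^3}{n}\Bigl(\frac{\log n}{\log\log n}\Bigr)^2,\\
\sup_{\pi\in\SubE(s)}\Regret_\pi(\ferm)&\le\frac{C\max\{1,s\}^3}{n}(\log n)^3 .
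\end{align*}
\end{theorem}

Both rates in $n$ are optimal, by the lower bounds in \cite[Theorem 2]{PW21}.

The idea of our proof is as follows. The inequality $\hR(\ferm)\le\hR(f^*)$ controls the squared error of $\ferm$ weighted by the sample counts, while the regret weights it by the expected counts. One weight can be exchanged for the other at every integer whose count is at least half its expectation. At the remaining integers we use only that $\ferm$ is at most the sample maximum. This crude step is affordable because these integers carry little mass. For a prior on $[0,h]$, the function $p$ at least halves at every step beyond $2h$, and as a result their expected total mass is $O((1+h)/n)$.

\subsection{Multiple dimensions}

Now let $\bm\theta\sim\pi$ take values in $\RR_+^d$, and let $\vX$ have conditionally independent coordinates with laws $\Poi(\theta_1),\dots,\Poi(\theta_d)$. Denote its law by $p$, the sample by $\vX_i=(X_{i1},\dots,X_{id})$, and the $j$th unit vector by $\ve_j$. The Bayes rule has coordinates $f_j^*(\vx)=\EE[\theta_j\mid\vX=\vx]$, and regret is measured in squared Euclidean norm. The $j$th coordinate of the estimator $\vferm$ of \cite{JPTW23} minimizes
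\[
\hR_j(f)=\sum_{i=1}^n\bigl[f(\vX_i)^2-2X_{ij}f(\vX_i-\ve_j)\bigr]
\]
over all $f:\ZZ_+^d\to\RR_+$ that are nondecreasing in the direction $\ve_j$. It is extended as above along each line parallel to $\ve_j$. We also recover \cite[Theorem 2]{JPTW23}.

\begin{theorem}\label{thm:multi}
There is an absolute constant $C$ such that the following hold for $n\ge\max\{d,3\}$.
\begin{enumerate}
\item If $\pi$ is supported on $[0,h]^d$, then
$\Regret_\pi(\vferm)\le\frac{Cd}{n}(5\max\{1,h\})^{d+2}\bigl(\frac{\log n}{\log\log n}\bigr)^{d+1}$.
\item If every marginal of $\pi$ lies in $\SubE(s)$, then
$\Regret_\pi(\vferm)\le\frac{Cd}{n}(17\max\{1,s\}\log n)^{d+2}$.
\end{enumerate}
\end{theorem}

\subsection{Related work}

The rates in Theorem~\ref{thm:main} are also attained by Robbins' estimator \cite{BGR13,PW21} and by minimum-distance estimators \cite{JPW22}. Shape-constrained ERM for empirical Bayes was first studied in the Gaussian model by Barbehenn and Zhao \cite{BZ22}. To our knowledge, all existing proofs of Theorem~\ref{thm:main} use the offset Rademacher complexity of \cite{LRS15}. This includes the recent extension to posterior moments by Kang, Polyanskiy and Teh \cite{KPT26}.

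The closest work is \cite{JPTW23} itself. That proof symmetrizes over a data-dependent function class and then bounds two offset complexities. One requires a linear program over monotone sequences and a maximal inequality for random walks. The other requires inverse binomial moments and a separate analysis of unobserved integers. Subexponential priors are then handled by truncating the prior and comparing Bayes risks. None of these steps occurs below.

We do keep three ideas from \cite{JPTW23}: bounding the estimator by the sample maximum (which we reprove by clipping), passing to counts and completing a square at each integer, and treating multiple dimensions one line at a time. What changes is that we complete the square against the \emph{expected} count, and pay for undersampled integers by a telescoping sum. Starting from the ``basic inequality'' $\hR(\ferm)\le\hR(f^*)$ is standard \cite{vdG00}. The split into a noise term and a one-sided bound on the empirical norm is in the spirit of Mendelson \cite{Men15}. Variance computations at each integer, together with the fast decay of $p$, also underlie the analyses of Robbins' estimator in \cite{BGR13,PW21}.

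Section~\ref{sec:one} proves Theorem~\ref{thm:main}, and Section~\ref{sec:multi} proves Theorem~\ref{thm:multi}. Appendix~\ref{app:poi} verifies three textbook properties of Poisson mixtures. Beyond Jensen's and the Cauchy--Schwarz inequalities, we quote only the Chernoff bound \cite[Theorem 4.5]{MU05}: a binomial variable $B$ with mean $\lambda$ satisfies
\begin{equation}\label{eq:chernoff}
\PP[B\le\lambda/2]\le e^{-\lambda/8}.
\end{equation}

\section{Regret guarantees for the ERM estimator via sample counts}\label{sec:one}

Set $f^*(x)=0$ wherever $p(x)=0$. We use the following standard facts, valid whenever $\EE[\theta^2]<\infty$.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $f^*$ is nonnegative and nondecreasing, and $(x+1)p(x+1)=f^*(x)p(x)$ for all $x$.
\item\label{P2} $\Regret_\pi(\ferm)=\EE[(\ferm(X)-f^*(X))^2]$.
\item\label{P3} $\EE[e^{tf^*(X)}]\le\EE[e^{tX}]=\EE[e^{(e^t-1)\theta}]$ for all $t>0$.
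\end{enumerate}

\subsection{The ERM solution}

We need only two properties of the estimator. The first is $\hR(\ferm)\le\hR(f^*)$, which holds because $f^*\in\calF$. The second is a bound on its range.

\begin{lemma}\label{lem:range}
$0\le\ferm\le X_{\max}$ on $\ZZ_+$, where $X_{\max}=\max\{X_1,\dots,X_n\}$.
\end{lemma}

\begin{proof}
For $f\in\calF$ put $u=(f-X_{\max})_+$ and $v=(-f)_+$. Then $g=f-u+v$ is $f$ clipped to $[0,X_{\max}]$, so $g\in\calF$. Since $f^2=g^2+u^2+v^2+2X_{\max}u$,
\[
\hR(f)-\hR(g)=\sum_{i=1}^n\Bigl[u(X_i)^2+v(X_i)^2+2\bigl(X_{\max}u(X_i)-X_iu(X_i-1)\bigr)+2X_iv(X_i-1)\Bigr].
\]
All four terms are nonnegative, the third because $u$ is nonnegative and nondecreasing. So clipping never increases $\hR$, and a minimizer exists by compactness. If $f$ is a minimizer, every term vanishes, which forces $u=v=0$ on $S$. The extension off $S$ introduces no new value other than $0$.
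\end{proof}

\subsection{Risk bounds for ERM via sample counts}

Introduce the counts, their means, and a noise variable:
\[
N(x)=\sum_{i=1}^n\indc{X_i=x},\qquad \lambda(x)=np(x),\qquad \xi(x)=(x+1)N(x+1)-f^*(x)N(x).
\]
Let $\delta=\ferm-f^*$. Because $\hR(f)=\sum_x[N(x)f(x)^2-2(x+1)N(x+1)f(x)]$, the inequality $\hR(\ferm)\le\hR(f^*)$ reads
\begin{equation}\label{eq:basic}
\sum_{x\ge0}\bigl[N(x)\delta(x)^2-2\xi(x)\delta(x)\bigr]\le0 .
\end{equation}
For a level $M\ge1$, define the deterministic set
\[
A=\{x\in\ZZ_+:\ x\le M,\ f^*(x)\le M,\ p(x)>0\}.
\]
By \ref{P1}, it is an initial segment of $\ZZ_+$, that is, $x+1\in A$ implies $x\in A$.

\begin{theorem}\label{thm:risk}
Let $n\ge3$, and suppose that $t>0$ and $M\ge1$ satisfy
\begin{equation}\label{eq:M}
n^2\,\EE[e^{tX}]\le e^{tM}.
\end{equation}
Then $n\,\Regret_\pi(\ferm)\le16V+2M^2U+3M^2$, where
\[
V=\sum_{x\in A}\frac{\EE[\xi(x)^2]}{\lambda(x)},
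\qquad
U=\sum_{x\in A}\lambda(x)\,\PP[N(x)<\lambda(x)/2].
\]
\end{theorem}

\begin{proof}
Write $X_0=X$ for the test point, and let $Z=\max_{0\le i\le n}\max\{X_i,f^*(X_i)\}$. By \ref{P2} the regret is $\EE[\delta(X_0)^2]$. We split this expectation according to whether $Z\le M$.

\emph{The case $Z\le M$.} Let $G$ be the event that $X_1,\dots,X_n\in A$. On $G$, both $N$ and $\xi$ vanish outside the initial segment $A$, so \eqref{eq:basic} is a sum over $A$. Moreover $|\delta|\le M$ on $A$, by Lemma~\ref{lem:range}. Hence on $G$, at each $x\in A$,
\[
2\lambda\delta^2\le4N\delta^2+2M^2\lambda\indc{N<\lambda/2}
\qquad\text{and}\qquad
8\xi\delta\le\lambda\delta^2+16\xi^2/\lambda .
\]
Adding these gives
\begin{equation}\label{eq:key}
\lambda\delta^2\le4\bigl(N\delta^2-2\xi\delta\bigr)+16\xi^2/\lambda+2M^2\lambda\indc{N<\lambda/2}.
\end{equation}
Sum over $x\in A$. The first term on the right has a nonpositive sum by \eqref{eq:basic}, and the other two are nonnegative. Since $X_0$ is independent of the sample,
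\[
n\,\EE[\delta(X_0)^2\indc{Z\le M}]=\EE\Bigl[\mathbf 1_G\sum_{x\in A}\lambda(x)\delta(x)^2\Bigr]\le16V+2M^2U .
\]

\emph{The case $Z>M$.} Lemma~\ref{lem:range} gives $|\delta(X_0)|\le Z$. By \eqref{eq:M} we have $tM\ge2\log n\ge2$, so $z^2e^{-tz}$ is decreasing for $z\ge M$. Bounding the maximum $e^{tZ}$ by a sum, and using \ref{P3} and \eqref{eq:M},
\begin{equation}\label{eq:tail}
\EE[\delta(X_0)^2\indc{Z>M}]\le M^2e^{-tM}\EE[e^{tZ}]\le2(n+1)M^2e^{-tM}\EE[e^{tX}]\le\frac{3M^2}{n}.
\end{equation}
Adding the two cases proves the theorem.
\end{proof}

\subsection{Controlling the two sums}

\begin{lemma}\label{lem:UV}
Let $\pi$ be supported on $[0,h]$, where $h=\infty$ is allowed, and let $H=\min\{h,M\}$. Then $V\le6HM^2$ and $U\le6H+16$.
\end{lemma}

\begin{proof}
Note that $f^*\le H$ on $A$.

\emph{Bound on $V$.} The variable $\xi(x)$ is a sum of $n$ independent copies of $(x+1)\indc{X=x+1}-f^*(x)\indc{X=x}$, which has mean zero by \ref{P1}. So, by \ref{P1} again,
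\[
\EE[\xi(x)^2]=(x+1)^2\lambda(x+1)+f^*(x)^2\lambda(x)=\lambda(x)f^*(x)\bigl(x+1+f^*(x)\bigr).
\]
Therefore $V\le(M+1)H(2M+1)\le6HM^2$.

\emph{Bound on $U$.} By \eqref{eq:chernoff}, the term indexed by $x$ is at most $\lambda(x)e^{-\lambda(x)/8}\le8/e<3$. The terms with $x+1<2H$ thus contribute at most $6H$. For every other $x\in A$, \ref{P1} gives $\lambda(x+1)\le\lambda(x)/2$, and so
\[
\lambda(x)e^{-\lambda(x)/8}\le2\int_{\lambda(x+1)}^{\lambda(x)}e^{-u/8}\,du .
\]
These $x$ are consecutive integers, so the integrals telescope. Their total contribution is at most $2\int_0^\infty e^{-u/8}\,du=16$.
\end{proof}

\subsection{Proof of regret optimality (Theorem~\ref{thm:main})}\label{sec:proof}

Let $n\ge3$. Theorem~\ref{thm:risk} and Lemma~\ref{lem:UV} show that, under \eqref{eq:M},
\begin{equation}\label{eq:master}
\Regret_\pi(\ferm)\le\frac{(108\min\{h,M\}+35)\,M^2}{n}.
\end{equation}
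It remains to choose $t$ and $M$.

For $\pi\in\calP([0,h])$, take $t=\log\log n>0$. By \ref{P3},
\begin{equation}\label{eq:mgf1}
\EE[e^{tX}]\le e^{h\log n}=n^h .
\end{equation}
So \eqref{eq:M} holds with $M=(h+2)\frac{\log n}{\log\log n}$, and \eqref{eq:master} gives the first bound.

For $\pi\in\SubE(s)$, put $\sigma=\max\{1,s\}$ and take $t=1/(4\sigma)$. Since $e^t-1\le2t$, \ref{P3} gives
\begin{equation}\label{eq:mgf2}
\EE[e^{tX}]\le\EE[e^{\theta/(2\sigma)}]\le1+\int_0^\infty\frac{e^{u/(2\sigma)}}{2\sigma}\cdot2e^{-u/\sigma}\,du=3 .
\end{equation}
So \eqref{eq:M} holds with $M=12\sigma\log n$, and \eqref{eq:master} with $h=\infty$ gives the second bound.

Finally, for $n=2$, Lemma~\ref{lem:range} bounds the regret by $\EE[X_1^2+X_2^2+f^*(X)^2]\le3\EE[\theta+\theta^2]$. This is $O(\max\{1,h\}^2)$ for the first class and $O(\sigma^2)$ for the second. \qed

\begin{remark}
Monotonicity of the estimator was used only to prove Lemma~\ref{lem:range}. The bound \eqref{eq:master} therefore holds for every rule $\widehat f$ with $0\le\widehat f\le X_{\max}$ and $\hR(\widehat f)\le\hR(f^*)$.
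\end{remark}

\section{Regret bounds in multiple dimensions}\label{sec:multi}

We apply the argument above to one coordinate of the estimator at a time, and bound the sums $U$ and $V$ line by line.

\subsection{Bounding the regret of one coordinate}

Write $\vX_0=\vX$ for the test point. Let $\widehat f_j$ be the $j$th coordinate of $\vferm$, and let $\delta_j=\widehat f_j-f_j^*$.

\begin{lemma}\label{lem:multi}
Let $n\ge3$, and let $\pi$ be supported on $[0,h]^d$, where $h=\infty$ is allowed. Suppose that $t>0$ and $M\ge1$ satisfy $n^2\sum_{k=1}^d\EE[e^{tX_{0k}}]\le e^{tM}$. Then, with $H=\min\{h,M\}$, for every $j$,
\[
n\,\EE[\delta_j(\vX_0)^2]\le(108H+35)(M+1)^{d+1}.
\]
\end{lemma}

\begin{proof}
Let $N(\vx)$ count the sample points equal to $\vx$, let $\lambda(\vx)=np(\vx)$, and set
\begin{align*}
\xi(\vx)&=(x_j+1)N(\vx+\ve_j)-f_j^*(\vx)N(\vx),\\
A&=\{\vx\in\ZZ_+^d:\ \|\vx\|_\infty\le M,\ f_j^*(\vx)\le M,\ p(\vx)>0\},\\
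Z&=\max_{0\le i\le n}\max\{\|\vX_i\|_\infty,\ f_j^*(\vX_i)\}.
\end{align*}
By Appendix~\ref{app:poi}, \ref{P1} holds for $f_j^*$ along each line parallel to $\ve_j$. Thus $A$ meets each such line in an initial segment. Also $\hR_j(\widehat f_j)\le\hR_j(f_j^*)$, which is \eqref{eq:basic} for $\delta_j$ with the sum taken over $\ZZ_+^d$. The clipping identity of Lemma~\ref{lem:range}, with $\vX_i-\ve_j$ in place of $X_i-1$, gives $0\le\widehat f_j\le\max_{1\le i\le n}X_{ij}$.

Now follow the proof of Theorem~\ref{thm:risk}. The case $Z\le M$ is unchanged. The bound \eqref{eq:tail} remains valid because
\[
\EE[e^{tZ}]\le(n+1)\Bigl(\sum_{k=1}^d\EE[e^{tX_{0k}}]+\EE[e^{tf_j^*(\vX_0)}]\Bigr)\le\frac{2(n+1)}{n^2}\,e^{tM}.
\]
Hence $n\,\EE[\delta_j(\vX_0)^2]\le16V+2M^2U+3M^2$, with $U$ and $V$ summed over the new set $A$.

The proof of Lemma~\ref{lem:UV} applies to each line parallel to $\ve_j$, with $x_j$ in the role of $x$. So each line contributes at most $6HM^2$ to $V$ and at most $6H+16$ to $U$. At most $(M+1)^{d-1}$ of these lines meet $A$, and the claim follows.
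\end{proof}

\subsection{Proof of the regret bound in multiple dimensions (Theorem~\ref{thm:multi})}

The regret equals $\sum_{j=1}^d\EE[\delta_j(\vX_0)^2]$. We apply Lemma~\ref{lem:multi} with the values of $t$ from Section~\ref{sec:proof}, recalling that $n\ge\max\{d,3\}$.

In the bounded case, \eqref{eq:mgf1} gives $n^2\sum_k\EE[e^{tX_{0k}}]\le n^{h+3}$, so we may take $M=(h+3)\frac{\log n}{\log\log n}$. Then $M+1\le5\max\{1,h\}\frac{\log n}{\log\log n}$ and $H\le h$, which gives the first bound.

In the subexponential case, \eqref{eq:mgf2} gives $n^2\sum_k\EE[e^{tX_{0k}}]\le3dn^2\le n^4$, so we may take $M=16\sigma\log n$. Then $H\le M+1\le17\sigma\log n$, which gives the second bound. \qed

\appendix

\section{Properties of Poisson mixtures}\label{app:poi}

We verify \ref{P1}--\ref{P3} for the $j$th coordinate in any dimension $d\ge1$, with the convention that $f_j^*(\vx)=0$ when $p(\vx)=0$.

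\emph{Proof of \ref{P1}.} Fix the coordinates $x_k$ for $k\ne j$, and put
\[
m_y=\int\theta_j^y\,e^{-\theta_j}\prod_{k\ne j}e^{-\theta_k}\frac{\theta_k^{x_k}}{x_k!}\,d\pi(\bm\theta),\qquad y\in\ZZ_+ .
\]
Then $p(\vx)=m_{x_j}/x_j!$, and $f_j^*(\vx)=m_{x_j+1}/m_{x_j}$ whenever $p(\vx)>0$. If every $m_y$ is positive, the Cauchy--Schwarz inequality $m_{y+1}^2\le m_ym_{y+2}$ shows that $f_j^*$ is nondecreasing along the line. Otherwise $m_y=0$ for all $y\ge1$, and $f_j^*$ vanishes on the line. In both cases $(x_j+1)p(\vx+\ve_j)=f_j^*(\vx)p(\vx)$.

\emph{Proof of \ref{P2}.} The sample is independent of $(\bm\theta,\vX_0)$, so $\theta_j-f_j^*(\vX_0)$ has mean zero given $\vX_0,\dots,\vX_n$. The cross term therefore vanishes when $\EE[(\delta_j(\vX_0)+f_j^*(\vX_0)-\theta_j)^2]$ is expanded. All terms are integrable, since $\EE[\theta_j^2]<\infty$ and $0\le\widehat f_j\le\max_{1\le i\le n}X_{ij}$.

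\emph{Proof of \ref{P3}.} Jensen's inequality gives $\EE[e^{tf_j^*(\vX_0)}]\le\EE[e^{t\theta_j}]$. Since $t\le e^t-1$, this is at most $\EE[e^{(e^t-1)\theta_j}]$, which equals $\EE[e^{tX_{0j}}]$ by the formula for the Poisson moment generating function.

\end{document}
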